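\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Oh}{\mathcal{O}_h}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{STEP #1}}\ }

\begin{document}
\title{Large Data Asymptotics and Self-Sealing for a Navier--Stokes Flow
Structure Interaction with a Clamped Beam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a two dimensional Navier--Stokes fluid in a closed cavity whose
moving lid is a clamped Euler--Bernoulli beam, with or without structural
damping. We prove that every finite energy weak solution converges to a single
steady profile. The limit is either the flat state, which is then approached
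exponentially, or one of an explicit family of \emph{sealed states}, which touch
the bottom at one or two points. The second alternative occurs for an open set
of data. Hence the flat state is not globally attracting, although it is the
only equilibrium without contact and contact never occurs in finite time. We
also find the exact threshold: in the unit cavity, with bending stiffness
$\alpha$, all solutions of energy at most $5184\alpha/5$ become flat, and no
larger number has this property. The proofs use Lyapunov functionals corrected
by multipliers which lift the state of the beam into the fluid.

\vskip.3cm\noindent\textbf{Key terms:} Fluid-structure interaction, moving
boundary, long time behavior, infinite time contact, multipliers
\end{abstract}

\section{Introduction}

An elastic wall which bounds a viscous fluid loses energy to that fluid, and
one expects it to return to its rest position. For large motions the
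expectation is less safe. The wall may come close to the opposite side of the
container, and the thin layer in between then resists any passage of fluid. In
this work we determine the outcome for the basic moving boundary model of
fluid-structure interaction (FSI).

The model is the following. A beam of height $h(t,x)$ covers the flow domain
\[
\Oh=\{(x,y):0<x<1,\ 0<y<h(t,x)\},
\]
whose bottom and lateral walls form the rigid part $S$ of the boundary. With
the stress tensor $\Sigma=\mu(\nabla u+\nabla u^{T})-pI$, the velocity $u$, the
pressure $p$ and the height $h$ solve
\begin{align}
&\left\{\begin{array}{l}
\rho_f(u_t+u\cdot\nabla u)-\operatorname{div}\Sigma=0,\quad
\operatorname{div}u=0\ \text{ in }\Oh,\\
u=0\ \text{ on }S,\qquad u(t,x,h(t,x))=h_t(t,x)e_2,
\end{array}\right.\label{1}\\
&\left\{\begin{array}{l}
\rho_sh_{tt}+\alpha h_{xxxx}-\gamma h_{txx}=-e_2\cdot\Sigma|_{y=h}(-h_x,1)^T\ \text{ in }(0,1),\\
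h=1,\quad h_x=0\ \text{ at }x=0,1,
\end{array}\right.\label{2}\\
&\quad[u(0),h(0),h_t(0)]=[u_0,h_0,h_1].\label{3}
\end{align}
Here $\rho_f,\rho_s,\mu,\alpha>0$ and $\gamma\ge0$, so the undamped beam is
included. The volume of the fluid is conserved, and we take it to be that of the
cavity at rest. The beam therefore moves in the set
\[
X=\Big\{h\in1+H_0^2(0,1):\ h\ge0,\ \int_0^1h\,dx=1\Big\}.
\]
The bending energy, the total energy and the dissipation are
\[
B(h)=\frac\alpha2\|h_{xx}\|^2,\qquad
E=\frac{\rho_f}2\|u\|^2+\frac{\rho_s}2\|h_t\|^2+B(h),\qquad
D=\mu\|\nabla u\|^2+\gamma\|h_{tx}\|^2 .
\]
A steady state with $h>0$ has $u=0$ and constant pressure. Then $h$ is a
quartic polynomial in $X$, which forces $h\equiv1$.

\subsection{Literature}

Weak solutions exist as long as the structure stays away from the bottom
\cite{CDEG,G}; a framework which allows contact is given in \cite{CGH}. Strong
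solutions for short times or small data were constructed in \cite{Leq,BT}.
Grandmont and Hillairet \cite{GH} proved that a damped periodic beam does not
reach the bottom in finite time. For the undamped periodic beam, Schwarzacher and
Su \cite{SS} obtained strong solutions up to contact, and Liu \cite{Liu} has
recently excluded contact. With Navier slip and suitable boundary data, contact
in finite time does occur \cite{TW}.

The results on long time behavior which we know for clamped structures either
fix the flow domain or assume small data. Chueshov and Ryzhkova \cite{CR}
constructed a global attractor for a nonlinear plate coupled to a linearized
fluid on a fixed domain, and Chueshov \cite{Ch} treated the compressible
counterpart. Raymond \cite{Ray} stabilized the moving domain problem near the
flat state by feedback. For a damped periodic plate in three dimensions, Bukal,
Kukavica, Li and Muha \cite{BKLM} recently proved exponential decay estimates for
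small strong solutions. This leaves the question:
\emph{does every finite energy solution of \eqref{1}--\eqref{3} return to the flat
state, and if not, what does it do?}

Our starting point is an idea of Geredeli \cite{Ger}, who studied a linearized
compressible FSI system whose natural energy is not monotone. She restricts the
dynamics to the set on which a mass constraint holds. There the state can be
lifted to a vector field in the fluid, by an elliptic problem taken from
\cite{Ch}. Cross terms between the velocities and such lifts give an equivalent
energy which is dissipated. We carry out this construction for the nonlinear
system \eqref{1}--\eqref{3} on $X$, for the energy and for the quantity
$\int h^{-1}dx$.

Several other ingredients are borrowed. The quantity $\int h^{-1}dx$ is the thin
film entropy of Bernis and Friedman \cite{BF}. Its use in FSI, and the cubic lift
\eqref{lift}, are due to \cite{GH}. An elliptic multiplier is also used in
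\cite{Liu}, and we claim no novelty for the exclusion of contact in finite time.
We prove the clamped and localized estimate in full because we need its exact
form. The use of linear entropy growth to bound a convergence rate from below
follows \cite{BCS}. Fluid trapped behind closing necks is familiar from the
formal asymptotics of capillary films \cite{Ham}.

\subsection{Challenges and Novelty}

Theorem \ref{main} answers the above question for data of any size. The main
points are these.

\medskip\noindent\textbf{(a)} \textit{Self-sealing.} A clamped beam can act as a
suction cup. A short pocket of low pressure next to a wall pulls the beam toward
the bottom, and the neck closes faster than the pocket can refill. We prove that
this happens for an open set of data, without any external force, and we compute
the energy threshold for it.

\medskip\noindent\textbf{(b)} \textit{Selection of the limit.} The decay of the
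dissipation only shows that a limit profile is quartic where it is positive. Such
profiles form an infinite dimensional family. With the corrected entropy we show
that the curvature is continuous at the contact points and that the contact forces
have a sign. A second multiplier shows that no energy remains in short waves,
which the undamped beam equation alone would allow.

\medskip\noindent\textbf{(c)} \textit{Convergence to a single state.} Sealed
states form continua, so we must bound the total volume which crosses a neck. At
the energy level a neck may split into several, and small pockets could be handed
from one side to the other. We therefore follow the two outer edges of the neck
separately. Each obeys a one-sided estimate in terms of the dissipation, which
plays the part of a \L ojasiewicz inequality.

\subsection{Notation}

We write $\|\cdot\|$ for the $L^2$ norm on $(0,1)$ or on $\Oh$. Integrals with
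no indicated domain or variable are taken in $x$ over $(0,1)$, and a prime on a
function of $x$ is an $x$-derivative. Elements of $X$ are identified with their
periodic extensions, which belong to $H^2(\T)$, $\T=\mathbb R/\mathbb Z$. Positive
constants $c,C$ depend on the physical parameters, on a bound for the energy, and
on objects declared to be fixed. Outside the Appendix they never depend on $t$ or
on $\min h(t)$.

\subsection{Plan of the paper}

Section 2 introduces weak solutions, the sealed states and the multipliers. The
main theorem is stated and proved in Section 3. Section 4, the Appendix,
justifies our test functions and proves the energy identity.

\section{Functional Setting and Preliminaries}

\noindent\textbf{(i) Weak solutions.} Initial data always satisfy $h_0\in X$,
$h_0>0$, $h_1\in L^2(0,1)$, $u_0\in L^2(\mathcal O_{h_0})$ and
$\operatorname{div}u_0=0$, and the normal trace of $u_0$ is zero on $S$ and that of
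$h_1e_2$ on the beam. Their energy is $E_0$.

A \emph{weak solution} on $[0,T)$ is a pair $(u,h)$ with the following properties.
First, $h\in L^\infty(H^2)\cap W^{1,\infty}(L^2)$, $h(t)\in X$, $h(0)=h_0$ and $h>0$
on $[0,T)\times[0,1]$. Second, for a.e.\ $t$ the field $u(t)\in H^1(\Oh)$ is
solenoidal, satisfies the boundary conditions in \eqref{1}, and
$E(t)+\int_0^tD\le E_0$. Third,
\begin{multline}\label{weak}
\int_0^T\Big\{\int_{\Oh}\big[\rho_f(u\cdot\phi_t+u\otimes u:\nabla\phi)-\mu\nabla u:\nabla\phi\big]
+\int\big[-\rho_sh_t\psi_{tx}+\gamma h_{tx}\psi_{xx}+\alpha h_{xx}\psi_{xxx}\big]\Big\}dt\\
=-\rho_f\int_{\mathcal O_{h_0}}u_0\cdot\phi(0)+\rho_s\int h_1\psi_x(0)
\end{multline}
for $\phi=(\Phi_y,-\Phi_x)$, whenever $\Phi$ is smooth, vanishes near $S$ and for
large $t<T$, and equals a function $\psi(t,x)$ near the beam.

We quote one result \cite{CDEG,G} (see \cite{GH,CGH} for the planar case): for all
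such data there is a weak solution on an interval $[0,T)$, where either $T=\infty$
or $\inf_{t<T}\min h(t)=0$. It is used only to know that solutions exist.

By Lemma \ref{energy}, after a change on a null set of times, $E$ is absolutely
continuous and $E'=-D$. The map $t\mapsto h(t)$ is bounded in $H^2$, hence continuous
and precompact in $C^1$, and $B(h(t))\le E(t)$ for every $t$. Set
\[
q(t,x)=\int_0^hu_1\,dy,\qquad V(t,x)=\int_0^xh(t,x')\,dx' .
\]
Then $q$ vanishes at $x=0,1$. Incompressibility and the Poincar\'e inequality on
vertical segments give
\begin{equation}\label{flux}
h_t=-q_x,\qquad V_t=-q,\qquad \|q/h^{3/2}\|^2+\|h_t/h^{1/2}\|^2+\|u/h\|^2\le CD .
\end{equation}
In particular $E-B(h)\le CD$. For a global solution, interpolation yields
\begin{equation}\label{slow}
\sup_{0\le s\le2}\|h(t+s)-h(t)\|_{C^1}\to0\quad\text{as }t\to\infty .
\end{equation}
If $g>0$ is bounded in $H^2(\T)$, then $0<g(x+s)\le g(x)+g'(x)s+C|s|^{3/2}$. Taking
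$|s|=g(x)^{2/3}$ we find
\begin{equation}\label{pos}
|g'|\le Cg^{1/3},\qquad g(x+s)\le C(g(x)+|s|^{3/2}),\qquad \int g^{-1}\ge c(\min g)^{-1/3}.
\end{equation}

\medskip\noindent\textbf{(ii) Sealed states.} A \emph{pocket profile} is a function
$h_*\in X\cap C^2$ which has finitely many zeros $x_1<\dots<x_n$, $n\ge1$, and is a
polynomial of degree at most four on each pocket $(x_j,x_{j+1})$, where $x_0=0$,
$x_{n+1}=1$. Let $l_j=x_{j+1}-x_j$. Put $\sigma_j=1$ for the two end pockets and
$\sigma_j=0$ for the interior ones. If $l_j\tau$ is the distance from a zero which
bounds the pocket, and $\kappa$ is the value of $h_*''$ at this zero, then
\begin{equation}\label{shape}
h_*=\sigma_j(4\tau^3-3\tau^4)+\tfrac12\kappa l_j^2\,\tau^2(1-\tau)^2 .
\end{equation}
By the symmetry of interior pockets, $\kappa$ is the same at all zeros. The area of
a pocket and its share of $\|h_*''\|^2$ are
\begin{equation}\label{area}
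A_j=\frac25\sigma_jl_j+\frac{\kappa l_j^3}{60},\qquad
\int_{x_j}^{x_{j+1}}|h_*''|^2=\frac{60\sigma_j+(\kappa l_j^2-6\sigma_j)^2}{5l_j^3}.
\end{equation}
Thus any choice of zeros gives exactly one pocket profile, with $\kappa>0$
determined by
\begin{equation}\label{vol}
\kappa\sum_jl_j^3=60-24(l_0+l_n).
\end{equation}
The distribution $h_*''''$ is a constant $P_j$ on each pocket plus $\sum_iF_i\delta_{x_i}$,
where
\begin{equation}\label{PF}
P_j=\frac{12\kappa l_j^2-72\sigma_j}{l_j^4},\qquad
F_i=\sum_{j=i-1,\,i}\frac{24\sigma_j-6\kappa l_j^2}{l_j^3}.
\end{equation}
Here $\alpha P_j$ is the pressure in a pocket and $\alpha F_i$ is the force with
which the beam presses on the bottom. We write $\Pi_i=P_i-P_{i-1}$ and
$V_*(x)=\int_0^xh_*$.

\begin{definition}
A pocket profile is \emph{sealed} if all $F_i\ge0$, and \emph{strictly sealed} if
all $F_i>0$.
\end{definition}

\begin{lemma}\label{states}
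\textup{(a)} At each zero of a pocket profile, $(F_i,\Pi_i)\ne(0,0)$.

\textup{(b)} A sealed state has one or two zeros. A pocket profile with one zero is
sealed if and only if $x_1(1-x_1)\le1/6$, and strictly sealed if and only if this
inequality is strict.

\textup{(c)} The least value of $B$ on sealed states is $E_*=5184\alpha/5$. It is
attained when $n=1$ and $x_1(1-x_1)=1/6$.

\textup{(d)} Let $h_*$ be a pocket profile. Suppose that $\tilde h\in X$ vanishes at
points $\tilde x_i$ sufficiently close to the $x_i$, that
$\int_0^{\tilde x_i}\tilde h=V_*(x_i)$ for all $i$, and that $B(\tilde h)\le B(h_*)$.
Then $\tilde h=h_*$.
\end{lemma}

\begin{proof}
If $F_i\ge0$, then by \eqref{PF} the point $x_i$ bounds an end pocket with
$\kappa l_j^2\le4$, and this pocket has $P_j<0$. The other pocket at $x_i$ has
positive pressure. This is clear if it is interior. Otherwise $n=1$, and \eqref{vol}
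reads $\sum_jl_j(\kappa l_j^2-36)=0$, so the other pocket has $\kappa l_j^2>36$. This
proves (a), and that sealed states have $n\le2$.

For $n=1$ put $b=1/(l_0l_1)\ge4$. Then \eqref{area}--\eqref{PF} give
\begin{equation}\label{one}
\kappa=\frac{36b}{b-3},\qquad F_1=\frac{24b^3(b-6)}{b-3},\qquad
5\|h_*''\|^2=96b^3-324b^2+(\kappa-6b)^2,
\end{equation}
which proves (b). For $b\ge6$, convexity gives $96b^3-324b^2\ge9072+6480(b-6)$ and
$\kappa-6b\ge36-18(b-6)$. Since $m^2\ge72m-1296$ for all real $m$, we obtain
$5\|h_*''\|^2\ge10368+5184(b-6)$, with equality at $b=6$.

For a sealed state with $n=2$ put $l=(l_0+l_2)/2$. From $\kappa l_0^2,\kappa l_2^2\le4$
and \eqref{vol} we get $\kappa l^2\le4$ and $\kappa(1-2l)^3\ge60-56l\ge32$. Hence
$(1-2l)^3\ge8l^2$, so $l<1/5$. By \eqref{area},
$5\|h_*''\|^2\ge64(l_0^{-3}+l_2^{-3})\ge128\,l^{-3}>10368$. This proves (c).

For (d), note that $\tilde h'(\tilde x_i)=0$. On a pocket of length $l$ and area $A_j$,
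with these boundary values, the unique minimizer of $\int|h''|^2$ is the quartic. By
\eqref{area} the minimum $b_j(l)$ satisfies
\[
b_j(l)=\frac{720A_j^2}{l^5}-\frac{720\sigma_jA_j}{l^4}+\frac{192\sigma_j}{l^3},\qquad
b_j'(l)=-\Big(\frac{60A_j-24\sigma_jl}{l^3}\Big)^2 .
\]
The bracket equals $\kappa>0$ at $l_j$ and is strictly decreasing near $l_j$. So $b_j$
is strictly convex there, and $b_j'(l_j)=-\kappa^2$ for every $j$. The lengths
$\tilde l_j$ also add up to one. Therefore $\sum b_j(\tilde l_j)\ge\sum b_j(l_j)$, with
equality only if $\tilde l_j=l_j$ for all $j$.
\end{proof}

\noindent\textbf{(iii) The lift.} Let $\chi(\zeta)=3\zeta^2-2\zeta^3$. To
$\psi\in H_0^3(0,1)$ we associate
\begin{equation}\label{lift}
\Phi=\psi(x)\chi(y/h),\qquad\phi=(\Phi_y,-\Phi_x).
\end{equation}
The field $\phi$ is solenoidal, vanishes on $S$ and equals $-\psi_xe_2$ on the beam.
Define
\begin{gather*}
M(\psi)=\rho_f\int_{\Oh}u\cdot\phi-\rho_s\int h_t\psi_x,\qquad
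G(h,\psi)=-\int h_{xx}\psi_{xxx},\\
[\psi]_h^2=\int\Big(\psi_{xx}^2+\frac{\psi_x^2}h+\frac{\psi^2h_x^2}{h^3}\Big),\qquad
\tn{\psi}_h^2=\int\Big(\psi_{xx}^2+\frac{\psi^2}{h^3}\Big).
\end{gather*}

\begin{lemma}\label{mult}
Let $\psi\in L^\infty(H_0^3)\cap H^1(H^1)$ locally in time. Then, in the sense of
distributions,
\begin{equation}\label{id}
\frac d{dt}M(\psi)+12\mu\int\frac{q\psi}{h^3}+\alpha G(h,\psi)=-\rho_s\int h_t\psi_{tx}+R,
\end{equation}
where $|R|\le CD^{1/2}([\psi]_h+\|\psi_t\|)+CD\|\psi\|_\infty$. Moreover
$[\psi]_h\le C\tn\psi_h$ and $|M(\psi)|\le CE^{1/2}(\|\psi_x\|+\|\psi/\sqrt h\|)$.
\end{lemma}

\begin{proof}
We use \eqref{lift} in \eqref{weak}, as Lemma \ref{dense} permits. Since $u_1$ vanishes
on $\partial\Oh$ and $\chi'''=-12$, we have
$\int_{\Oh}\partial_yu_1\Phi_{yy}=12\int q\psi/h^3$. Differentiation gives
\[
|\Phi_{xy}|\le C\Big(\frac{|\psi_x|}h+\frac{|\psi h_x|}{h^2}\Big),\qquad
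|\Phi_{xx}|\le C\Big(|\psi_{xx}|+\frac{|\psi_xh_x|+|\psi h_{xx}|}h+\frac{|\psi|h_x^2}{h^2}\Big).
\]
Also $\|\psi/\sqrt h\|_\infty\le\|(\psi/\sqrt h)_x\|\le C[\psi]_h$. Hence
$\|\Phi_{xy}\|+\|\Phi_{xx}\|\le C[\psi]_h$, and the remaining viscous terms and the
damping term are at most $CD^{1/2}[\psi]_h$.

The convective integrand is $(u_1^2-u_2^2)\Phi_{xy}+u_1u_2(\Phi_{yy}-\Phi_{xx})$. By
\eqref{flux}, the terms with $\Phi_{xy}$ and $\Phi_{yy}$ contribute at most
$C\|\psi_x\|_\infty\|u\|D^{1/2}+C\|\psi\|_\infty D$. For the last term we use
\[
\|u_1u_2\|^2\le\Big(\sup_x\int_0^hu_1^2\,dy\Big)\int\sup_yu_2^2
\le4\|u_1\|\|\partial_xu_1\|\|u_2\|\|\partial_yu_2\|\le CD .
\]
The time derivative term is given by \eqref{parts}. There
$\Phi_t=\psi_t\chi-\psi h_tyh^{-2}\chi'$, so that
$\|\Phi_t\|\le C\|\psi_t\|+C\|\psi\|_\infty D^{1/2}$. This proves the bound on $R$. The
bound on $M$ follows from \eqref{lift}. Finally,
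$\int\psi_x^2/h=-\int\psi\psi_{xx}/h+\int\psi\psi_xh_x/h^2$ and the Cauchy--Schwarz
inequality give $[\psi]_h\le C\tn\psi_h$.
\end{proof}

If $\psi$ has compact support in time, integration of \eqref{id} gives
\begin{equation}\label{win}
\Big|\int G(h,\psi)\,dt\Big|\le C\int\Big\{D^{1/2}\big(\tn\psi_h+\|\psi_t\|\big)
+D\|\psi\|_\infty+\Big|\int h_t\psi_{tx}\Big|\Big\}dt .
\end{equation}
Fix $0\le\theta\in C_c^\infty(0,1)$ with integral one. A \emph{window} is a time interval
$[t,t+1]$. On a window we put $\bar h=\int_0^1\theta(s)h(t+s)\,ds\in X$, and we define
$\bar V$ in the same way.

\begin{lemma}\label{osc}
Let $W$ be a time interval of length at most $2$, $\delta=\int_WD\,dt$ and
$H(x)=\max_Wh(\cdot,x)$. There is $C_0$ such that
\begin{equation}\label{osc1}
H(x)\le2\min_Wh(\cdot,x)+C_0\delta,\qquad
\operatorname*{osc}_WV(\cdot,x)\le C(H(x)+\delta)^{5/3}.
\end{equation}
If $W$ is a window, $\delta\le1$, and $\psi\in H_0^3(0,1)$ is supported in
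$\{\bar h\ge2C_0\delta\}$, then
\begin{equation}\label{static}
|G(\bar h,\psi)|\le C\delta^{1/2}\tn\psi_{\bar h}.
\end{equation}
\end{lemma}

\begin{proof}
Write $H=H(x)$ and let $j_r$ be an even mollifier in $x$ of radius $r=\eps H^{2/3}$,
$\eps\le1$. By \eqref{pos}, $h\le CH$ on $W\times[x-r,x+r]$. At the point $x$,
\eqref{flux} then gives
\begin{align*}
|h-h*j_r|&\le Cr^{3/2},&|\partial_t(h*j_r)|&\le CD^{1/2}H^{3/2}r^{-3/2},\\
|V-V*j_r|&\le CrH,&|\partial_t(V*j_r)|&\le CD^{1/2}H^{3/2}r^{-1/2}.
\end{align*}
The first line bounds the oscillation of $h$ by $C\eps^{3/2}H+C_\eps(\delta H)^{1/2}$,
which is at most $H/2+C\delta$ for a small fixed $\eps$. The second line gives the bound
for $V$. On the support of $\psi$ we now have $h\ge\bar h/4$ throughout $W$. So
\eqref{static} is \eqref{win} for the function $\theta(\cdot-t)\psi(x)$.
\end{proof}

\noindent\textbf{(iv) The elliptic multiplier.} Let $g\in H^2(\T)$ be positive and
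$\lambda>0$. For $f\in L^2(\T)$ let $z=\mathcal Jf\in H^4(\T)$ solve
\begin{equation}\label{ell}
z+\lambda g^3z''''=f .
\end{equation}
After division by $g^3$, the Lax--Milgram Theorem gives a unique solution. Set
\[
N[f]=\|z''\|^2+\lambda\|g^{3/2}z''''\|^2,\qquad|r|_g=\|r\|+\|g^{3/2}r''\| .
\]
For every $k\in H^4(\T)$,
\begin{equation}\label{dual}
\int fk''''=\int z''k''+\lambda\int g^3z''''k'''' .
\end{equation}
From \eqref{ell} and the choice $k=z$ we obtain
\begin{equation}\label{Nf}
N[f]=\int fz'''',\qquad\|(f-z)/g^{3/2}\|^2\le\lambda N[f],\qquad
N[f]\le\|f''\|^2\ \text{ if }f\in H^2 .
\end{equation}

\begin{lemma}\label{smooth}
There is $\lambda_0>0$, depending only on a bound for $\|g\|_{H^2}$, such that for fixed
$\lambda\le\lambda_0$ the following hold.

\textup{(a)} $\|g^{3/4}r'\|+\|g^{1/2}r\|_\infty\le C\|r\|^{1/2}|r|_g^{1/2}$ for $r\in H^2(\T)$.

\textup{(b)} $\|z\|\le2\|f\|$ and $\|z'\|\le2\|f'\|$.

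\textup{(c)} Let $g$ depend on $t$, be bounded in $L^\infty(H^2)\cap W^{1,\infty}(L^2)$
and be locally bounded away from zero. Let $f\in L^\infty(H^1)\cap W^{1,\infty}(H^{-1})$
satisfy $|\langle f_t,r\rangle|\le CD^{1/2}|r|_g$ for all $r\in H^2(\T)$. Then
$z\in L^\infty(H^4)\cap W^{1,\infty}(H^2)$ locally in time, and
$|z_t|_g\le C(D^{1/2}+N[f]^{1/2})$.
\end{lemma}

\begin{proof}
By \eqref{pos}, $g^{1/2}|g'|\le Cg^{3/4}$ and $g^{-1/2}|g'|^2\le C$. Part (a) follows from
\[
\int g^{3/2}|r'|^2=-\int g^{3/2}rr''-\frac32\int g^{1/2}g'rr',\qquad
\|gr^2\|_\infty\le\int gr^2+\int|(gr^2)'| ,
\]
and its constant does not involve $\lambda$. By (a), the function
\[
g^{-3/2}\big((g^3r)''-g^3r''\big)=6g^{1/2}g'r'+3g^{1/2}g''r+6g^{-1/2}|g'|^2r
\]
has norm at most $C\|r\|^{1/2}|r|_g^{1/2}$. Put $A^2=\|r\|^2+\lambda\|g^{3/2}r''\|^2$. For
small $\lambda$,
\begin{equation}\label{coer}
\langle r+\lambda g^3r'''',r\rangle\ge A^2-C\lambda^{1/4}A^2\ge\tfrac12A^2 .
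\end{equation}
This gives $\|z\|\le2\|f\|$. Multiplying \eqref{ell} by $-z''$ and writing $r=z'$, we get
$A^2+3\lambda\int g^2g'r'r''=\int f'r$. The second term is absorbed in the same way, and
(b) follows.

In (c), difference quotients give the stated regularity and the equation
\[
z_t+\lambda g^3z_t''''=f_t-3g_t(f-z)/g .
\]
Apply \eqref{coer} with $r=z_t$. The last term contributes at most
$3\|g_t\|\,\|(f-z)/g^{3/2}\|\,\|g^{1/2}z_t\|_\infty$, which is bounded by
$CN[f]^{1/2}|z_t|_g$ in view of (a) and \eqref{Nf}.
\end{proof}

\section{Long Time Behavior}

We can now state our main result. Assertions on the velocities hold outside a null
set of times.

\begin{theorem}\label{main}
Let $\rho_f,\rho_s,\mu,\alpha>0$ and $\gamma\ge0$. All data admit a global weak solution,
and every global weak solution has the following properties.

\textup{(I) Convergence.} There is $h_\infty$, equal either to $1$ or to a sealed state,
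such that
\[
\|u(t)\|+\|h_t(t)\|+\|h(t)-h_\infty\|_{H^2}\to0\qquad\text{as }t\to\infty .
\]

\textup{(II) Rates.} If $h_\infty=1$, then $E(t)\le C_1e^{-\nu t}$, where $\nu>0$ depends
only on the physical parameters. If $h_\infty$ is sealed, then
$\|h(t)-h_\infty\|_\infty\ge c_1(1+t)^{-2}$. In both cases $\min h(t)\ge c_1(1+t)^{-3}$.
The positive constants $c_1,C_1$ depend on the solution.

\textup{(III) Self-sealing.} Let $h_*$ be strictly sealed and $\eps\in(0,1)$. There is
$\eps_1>0$ such that $\|u_0\|+\|h_1\|+\|h_0-h_*\|_{H^2}\le\eps_1$ implies
\[
\|u(t)\|+\|h_t(t)\|+\|h(t)-h_*\|_{H^2}\le\eps\qquad\text{for }t\ge0,
\]
and $h_\infty$ is sealed.

\textup{(IV) Threshold.} If $E_0\le E_*=5184\alpha/5$, then $h_\infty=1$. For every
$\bar E>E_*$ there is a nonempty open set of data with $E_0<\bar E$ for which
$h_\infty$ is sealed.
\end{theorem}

\begin{remark}
The number $E_*$ is not an energy barrier to contact: the pocket profile \eqref{one} with
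$b=5$ touches the bottom and has $B=750\alpha<E_*$. Sealing is an effect of the clamping,
since for a periodic beam all pockets are interior and \eqref{PF} gives $F_i<0$. We do not
determine the exact rate of convergence to a sealed state.
\end{remark}

\subsection{Dissipativity of the Corrected Entropy}

Fix $\eta\in C^\infty(\T)$ and $\vartheta\in C_c^\infty(0,1)$ with values in $[0,1]$. Fix a
finite union $K\subset[0,1]$ of nondegenerate closed intervals such that, on each
component of $[0,1]\setminus K$, either $\eta=\vartheta=1$ or $\eta=\vartheta=0$. For a
fixed $\lambda\le\lambda_0$ put
\begin{equation}\label{defs}
g=1+\eta(h-1),\quad z=\mathcal Jg_x,\quad w=g_x-z,\quad N=N[g_x],\quad Y=\int g^{-1}.
\end{equation}

\begin{lemma}\label{ent}
Suppose that $h\ge c_0>0$ on $K$ during some time interval. There
$\|z\|_{H^4(K)}\le C$ and $|G(h,\vartheta z)-N|\le C$. For a suitable constant $C_2$, the
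functional
\[
\mathcal L=6\mu Y+M(\vartheta z)+C_2
\]
satisfies $3\mu Y\le\mathcal L\le CY$ and, for every $\eps>0$,
\begin{equation}\label{Lyap}
\frac{d\mathcal L}{dt}+\alpha G(h,\vartheta z)\le\eps(1+N)+C_\eps D\,\mathcal L .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\vartheta z$. On $K$ both $g$ and $h$ are bounded below. Off $K$, either $g=h$
and $\psi=z$, or $g=1$ and $\psi=0$. In particular $g$ and $h$ are comparable on the
supports of $\eta$ and $\vartheta$, and $Y\ge c$.

Lemma \ref{smooth}(b) gives $\|z\|_{H^1}\le C$. Then \eqref{ell} bounds $z''''$ on $K$, so
$\|z\|_{H^4(K)}\le C$. By \eqref{Nf},
\[
G(h,\psi)-N=\int_K(h_x\psi''''-g_xz'''')=O(1).
\]
Lemma \ref{mult} gives $|M(\psi)|\le CY^{1/2}$, whence the bounds on $\mathcal L$. It
remains to estimate the terms of \eqref{id}.

\emph{The viscous term.} We have $dY/dt=2\int\eta qg_x/g^3-\int\eta'q/g^2$. Hence, by
\eqref{flux} and \eqref{Nf},
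\[
\Big|\int\frac{q\psi}{h^3}-\frac12\frac{dY}{dt}\Big|
\le\int\frac{|qw|}{(gh)^{3/2}}+C\int_K|q|\le CD^{1/2}(1+N)^{1/2}.
\]

\emph{The norm $[\psi]_h$.} Since $\|z'\|_\infty^2\le N$, we have $\|z'/\sqrt g\|^2\le NY$.
Let $I=\int z^2g_x^2/g^3$. Substituting $g_x=z+w$ once and integrating by parts,
\[
I=\frac32\int\frac{(zg_x-zw)z'}{g^2}+\int\frac{z^2g_xw}{g^3}.
\]
By Young's inequality, $I\le C\|z'/\sqrt g\|^2+C\|zw/g^{3/2}\|^2\le CNY$. Therefore
$[\psi]_h^2\le C(1+N)Y$.

\emph{The time derivatives.} For $r\in H^2(\T)$, \eqref{flux} and Lemma \ref{smooth}(a) give
\begin{equation}\label{inertia}
\Big|\int\eta h_tr'\Big|+\Big|\int h_t(\vartheta r)'\Big|
=\Big|\int q(\eta r')'\Big|+\Big|\int q(\vartheta r)''\Big|\le CD^{1/2}|r|_g .
\end{equation}
So Lemma \ref{smooth}(c) applies to $f=g_x$, and $|z_t|_g\le C(D^{1/2}+N^{1/2})$. By
\eqref{inertia} again,
\[
D^{1/2}\|\psi_t\|+\Big|\int h_t\psi_{tx}\Big|\le C(D+D^{1/2}N^{1/2}).
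\]

Altogether the left side of \eqref{Lyap} is at most $CD+C\big(D(1+N)Y\big)^{1/2}$, and
Young's inequality completes the proof.
\end{proof}

We first use the \emph{global choice}: $\eta\equiv1$, $K=[0,d]\cup[1-d,1]$ and $\vartheta=1$
off $K$. Here $d$ is so small that the energy bound forces $h\ge1/2$ on $K$. Then $g=h$ and
$d\mathcal L/dt+\frac\alpha2N\le C+CD\mathcal L$. As $\int D\,dt\le E_0$, Gronwall's inequality
gives
\begin{equation}\label{linear}
\int\frac1{h(t)}+\int_0^tN\,ds\le C\Big(\int\frac1{h_0}+t\Big).
\end{equation}
By \eqref{pos}, $\min h(t)\ge c_1(1+t)^{-3}$. Hence global weak solutions exist. From now on
$(u,h)$ is any of them, and $E_\infty=\lim_{t\to\infty}E(t)$.

\subsection{Identification of the Limit Profiles}

\begin{lemma}\label{limit}
There are $t_n\to\infty$ and $h_*$, equal to $1$ or to a pocket profile, such that
$h(t_n)\to h_*$ in $C^1$ and $E_\infty=B(h_*)$.
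\end{lemma}

\begin{proof}
We keep the global choice. By \eqref{linear} there are windows $W_n=[t_n,t_n+1]$,
$t_n\to\infty$, on which $\int_{W_n}N\,dt\le C$. Along a subsequence $h\to h_*\in X$ in $C^1$,
uniformly on $W_n$, by \eqref{slow}.

\step{1: The shape of $h_*$.} By \eqref{static}, $G(h_*,\psi)=0$ for smooth $\psi$ with compact
support in $\{h_*>0\}\cap(0,1)$. So $h_*$ is quartic on each component of this set. If the
zero set $Z$ of $h_*$ is empty, then $h_*=1$. Assume that it is not.

Choose $s_n\in W_n$ with $N(s_n)\le C$. A subsequence of $z(s_n)$ converges in $C^1$ to some
$z_*$. By \eqref{Nf} and Fatou's lemma, $z_*=0$ a.e.\ on $Z$ and
\[
\int_{\{h_*>0\}}\frac{(h_*'-z_*)^2}{h_*^3}<\infty .
\]
If $x\in Z$ is an endpoint of a component, then $h_*(x+s)=O(s^2)$ within that component. So
$z_*(x)=0$, and the one-sided value of $h_*''$ at $x$ equals $z_*'(x)$. It follows that $z_*$
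vanishes on all of $Z$.

Suppose that $Z_\kappa=\{x\in Z:z_*'(x)=\kappa\}$ is nonempty for some $\kappa>0$. Its points
are isolated in $Z$ and it is compact, so it is finite. By \eqref{shape}, an interior component
has the same curvature at both ends. Hence $Z_\kappa$ contains the neighbors in $Z$ of each of
its points, $Z=Z_\kappa$, and $h_*$ is a pocket profile. If there is no such $\kappa$, all the
one-sided curvatures vanish. Then there is no interior component, and \eqref{area} gives
$\int h_*\le2/5$, which is false.

\step{2: Convergence of the energy.} Let $v=h-h_*$, $f=\int_0^xv\in H_0^3$ and $k=\mathcal Jf$.
Uniformly on $W_n$ we have $N[f]\le\|v_x\|^2\to0$ and $\|k\|_{H^4(K)}\le C\|f\|\to0$. Since
$f_t=-q$, Lemma \ref{smooth}(c) gives $|k_t|_h\le C(D^{1/2}+1)$. We apply \eqref{win} to
\[
\psi=\theta(t-t_n)(\vartheta k-f).
\]
As $\vartheta k-f=\vartheta(k-f)-(1-\vartheta)f$, \eqref{Nf} gives $\tn\psi_h\le C$. By
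\eqref{inertia}, the integrand on the right of \eqref{win} is at most $C(D^{1/2}+D)$. Thus
$\int G(h,\psi)\,dt\to0$. On the other hand,
\[
G(h,\vartheta k-f)=\int h_{xx}v_{xx}+\int h_xk''''+\int_Kh_x\big((\vartheta-1)k\big)''''.
\]
The last term tends to zero uniformly. By \eqref{dual} the middle term is at most
$N^{1/2}N[f]^{1/2}$, whose integral over $W_n$ tends to zero. Since $v_{xx}\rightharpoonup0$, we
conclude that $\int\theta(t-t_n)B(h)\,dt\to B(h_*)$. Finally $E-B(h)\le CD$, so
$E_\infty=B(h_*)$.
\end{proof}

\begin{lemma}\label{sign}
If $h(t)$ converges in $C^1$ to a pocket profile $h_*$ as $t\to\infty$, then $h_*$ is sealed.
\end{lemma}

\begin{proof}
Let $I\subset(0,1)$ be a closed interval around $x_i$ which contains no other zero. Choose
$\eta,\vartheta$ supported in $I$, with $\vartheta=1$ near $\operatorname{supp}\eta$ and $\eta=1$ on a
small open interval $I_0\ni x_i$. Lemma \ref{ent} applies for large $t$, with $K=I\setminus I_0$.

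Write $h=g+k$, so that $k=(1-\eta)(h-1)$, and let $g_*,k_*$ be the limits of $g,k$. Then
$g_*\in H^3(\T)$, and $k_*$ is smooth on $I$. For fixed $\lambda$, since $\|z\|_{H^4(K)}\le C$,
\[
G(h,\vartheta z)=N+\int_Kk_x(\vartheta z)''''=N+\int_Ik_*^{(5)}\vartheta z+o(1)\qquad(t\to\infty).
\]
Here $\vartheta z=g_x-\vartheta w$ and $\|w\|\le C(\lambda N)^{1/2}$, with $C$ independent of $\lambda$.
With such a constant we therefore have
\[
G(h,\vartheta z)\ge N-C\lambda^{1/2}(1+N)+\int_Ik_*'''g_*'''+o(1).
\]
For every smooth periodic $\varphi$, \eqref{dual} gives
\[
N\ge2\int g_x\varphi''''-\|\varphi''\|^2-\lambda\|g^{3/2}\varphi''''\|^2 .
\]
Let $t\to\infty$, then $\lambda\to0$, and then $\varphi\to g_*'$ in $H^2$. The right side tends to
$\|g_*'''\|^2$. Consequently
\[
\liminf_{\lambda\to0}\,\liminf_{t\to\infty}\,G(h,\vartheta z)\ge\int_Ih_*'''g_*'''=-\kappa F_i .
\]
In the last equality the pressures drop out, because $g_*'$ vanishes at $x_i$ and at the ends
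of $I$.

Suppose that $F_i<0$. We can then fix $\lambda$ so that $G(h,\vartheta z)\ge c>0$ for large $t$.
Since $|G-N|\le C$, this implies $1+N\le CG$. With a small $\eps$, \eqref{Lyap} gives
$d\mathcal L/dt\le-c+CD\mathcal L$. As $D$ is integrable, $\mathcal L$ becomes negative, which is
impossible.
\end{proof}

\subsection{Leakage Through a Neck}

The next lemma is the key to both convergence and stability.

\begin{lemma}\label{leak}
Fix a pocket profile $h_*$ and one of its zeros $x_*$, with force $F$ and pressure jump $\Pi$.
There are $\beta,\eps_0>0$ with the following property. Suppose that $T-t_0$ is a positive
integer and
\[
\|h(t)-h_*\|_{C^1}\le\eps_0\ \text{ on }[t_0,T],\qquad\Delta:=\int_{t_0}^TD\,dt\le\eps_0 .
\]
Let $\varrho=\max_{[t_0,t_0+1]}\|h-h_*\|_{C^1}$, and let $\bar h,\bar V$ be the averages over
$[T-1,T]$. Then there is a point $y$ such that
\begin{equation}\label{leakest}
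|y-x_*|^2\le C\big(\|\bar h-h_*\|_{C^1}^2+\Delta\big),\quad\bar h(y)\le C\Delta^{2/5},\quad
|\bar V(y)-V_*(x_*)|\le C\varrho+\beta\Delta .
\end{equation}
If $F\ne0$, then $\beta$ can be made arbitrarily small by reducing $\eps_0$, without changing $C$.
\end{lemma}

\begin{proof}
Fix $I=[a,b]=[x_*-2r_1,x_*+2r_1]\subset(0,1)$, free of other zeros. We take it so short that the
two quadratic polynomials which represent $h_*''$ on the two sides of $x_*$ lie between
$\frac34\kappa$ and $\frac54\kappa$ on $I$. We reduce $\eps_0$ as needed.

In Steps 1 and 2 we consider one window in $[t_0,T]$, with average $\bar h$ and dissipation $\delta$.
Fix a nonzero weight $0\le\varpi\in C_c^\infty(a,a+r_1)$, and let $Q$ be the orthogonal projection
of $\bar h''$ onto the quadratic polynomials in $L^2(\varpi\,dx)$. The map $\bar h\mapsto Q$ is linear
and continuous on $L^2$. So $\kappa/2\le Q\le2\kappa$ on $I$.

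Let $a+r_1\le p\le b$. Suppose that $\bar h\ge2C_0\delta$ on $[a,p]$, and that
$\|\psi/\bar h^{3/2}\|\le\Lambda\|\psi'''\|$ for all $\psi\in H_0^3(a,p)$, with $\Lambda\ge1$. The functions
$\psi'''$ fill the orthogonal complement of the quadratic polynomials in $L^2(a,p)$. So
\eqref{static} shows that $\bar h''$ is within $C\Lambda\delta^{1/2}$ of some such polynomial, and
projecting gives
\begin{equation}\label{Q}
\|\bar h''-Q\|_{L^2(a,p)}\le C\Lambda\delta^{1/2}.
\end{equation}

\step{1: The left edge of the neck.} Let $p$ be the largest number in $[a+r_1,b]$ such that
\[
\bar h(x)\ge2C_0\delta+\tfrac\kappa8(p-x)^2\quad\text{on }[a,p].
\]
The value $a+r_1$ qualifies, and evaluation at $x_*$ shows that $p\le x_*+C\eps_0^{1/2}<b$. By
maximality equality holds at some point $p-s$, $s\ge0$, and this point is not $a$. By Hardy's
inequality, \eqref{Q} holds with $\Lambda=C$.

If $\frac\kappa8s^2\le2C_0\delta$, then $\bar h(p-s)\le4C_0\delta$. Otherwise the point of equality is
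interior, so $\bar h'(p-s)=-\frac\kappa4s$, and
\[
\bar h'(p)\ge\tfrac\kappa4s-C\delta^{1/2}s^{1/2}>0 .
\]
Since $\bar h'(a)<0$ and $\bar h(a)>4C_0\delta$, there is in both cases a first point $y\in(a,p]$ at which
\begin{equation}\label{cases}
\bar h'(y)=0\qquad\text{or}\qquad\bar h(y)=4C_0\delta .
\end{equation}
Put $m=\bar h(y)$. On $[a,y]$ the function $\bar h$ is strictly decreasing, and
\begin{equation}\label{edge}
\bar h(x)\ge\max\big\{m,\tfrac\kappa8(y-x)^2\big\},\qquad m\ge4C_0\delta,\qquad
\|\bar h''-Q\|_{L^2(a,y)}\le C\delta^{1/2}.
\end{equation}
With $v=\bar h-h_*$ and $s=y-x_*$ we have $|\bar h'(y)|\ge c|s|-\|v'\|_\infty$ and
$\bar h(y)\ge cs^2-\|v'\|_\infty|s|$. Either alternative in \eqref{cases} therefore gives
\begin{equation}\label{place}
|y-x_*|^2\le C(\|v'\|_\infty^2+\delta).
\end{equation}

\step{2: The height of the edge.} We claim that, for small $\eps_0$,
\begin{equation}\label{gap}
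\Gamma m^{5/2}\le\delta,
\end{equation}
where $\Gamma>0$ is a small constant if $F=0$, and is any prescribed number if $F\ne0$.

Suppose that \eqref{gap} fails along a sequence of windows, possibly of different solutions, with
$\eps_0\to0$. Then the first alternative in \eqref{cases} holds eventually, and $\ell=\sqrt m\to0$.
Let $0<r\le r_1$ be such that
\begin{equation}\label{boot}
\bar h(x)\ge\tfrac m2+\tfrac\kappa8(x-y)^2\quad\text{on }[y,y+r].
\end{equation}
By \eqref{edge}, $\bar h\ge2C_0\delta$ and $\bar h\ge c(\ell^2+(x-y)^2)$ on $[a,y+r]$. Let
$\psi\in H_0^3(a,y+r)$. For $x\le y-r$ we use Hardy's inequality. For $|x-y|\le r$ we use
$|\psi|\le Cr^{5/2}\|\psi'''\|$ and $\int_{\mathbb R}(\ell^2+s^2)^{-3}ds=C\ell^{-5}$. This gives
$\Lambda=C(1+(r/\ell)^{5/2})$. As $\delta<\Gamma\ell^5$, \eqref{Q} becomes
\begin{equation}\label{Q2}
\|\bar h''-Q\|_{L^2(a,y+r)}\le C\Gamma^{1/2}(\ell^{5/2}+r^{5/2}),
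\end{equation}
with $C$ independent of $\Gamma$. Taylor's formula now gives
\[
\bar h(y+r)\ge m+\tfrac\kappa4r^2-C\Gamma^{1/2}(\ell^{5/2}r^{3/2}+r^4)>\tfrac m2+\tfrac\kappa8r^2,
\]
provided that $\ell$ is small and $r\le r_0$, where $r_0>0$ depends on $\Gamma$ but not on the
window. By continuity, \eqref{boot} and \eqref{Q2} hold for all $r\le r_0$.

Along the sequence $y\to x_*$, $\bar h''\rightharpoonup h_*''$, and $Q$ tends to the polynomial which
represents $h_*''$ to the left of $x_*$. So \eqref{Q2} gives
\[
\big\|Fs+\tfrac12\Pi s^2\big\|_{L^2(0,r)}\le C\Gamma^{1/2}r^{5/2}\qquad(0<r<r_0).
\]
Hence $F=0$ and $|\Pi|\le C\Gamma^{1/2}$. This is a contradiction if $F\ne0$. By Lemma
\ref{states}(a), it is also one if $F=0$ and $\Gamma$ is small.

\step{3: Two consecutive windows.} We give the index $0$ to the earlier window and $1$ to the later
one. Let $\delta=\delta_0+\delta_1$, let $H$ be the maximum of $h$ over both windows, and put
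$\mathcal V_j=\bar V_j(y_j)$. We claim that
\begin{equation}\label{onesided}
\mathcal V_0-\mathcal V_1\le C\big(\Gamma^{-1/2}+\eps_0^{1/3}\big)\delta .
\end{equation}
Let $\Psi=\bar V_1-\bar V_0$, and let $y=y_j$ be the smaller of $y_0,y_1$. By \eqref{flux},
$\|\Psi/H^{3/2}\|+\|\Psi'\|\le C\delta^{1/2}$. In particular $\|Q_1-Q_0\|\le C\delta^{1/2}$, and
\eqref{edge} gives $\|\Psi'''\|_{L^2(a,y)}\le C\delta^{1/2}$. Also by \eqref{edge},
\[
0\ge\bar h_0'(y_0)\ge\bar h_0'(y)+\tfrac\kappa2(y_0-y)-C\delta^{1/2}(y_0-y)^{1/2},
\]
so $y_0-y\le C(|\bar h_0'(y)|+\delta)$. Since $\bar h_0$ decreases on $[y,y_0]$ and $\bar V_1$ is increasing,
\begin{equation}\label{loss}
\mathcal V_0-\mathcal V_1\le-\Psi(y)+\int_y^{y_0}\bar h_0
\le|\Psi(y)|+CH(y)\big(|\bar h_0'(y)|+\delta\big).
\end{equation}

If $\bar h_j(y)=4C_0\delta_j$, then \eqref{osc1} gives $H(y)\le C\delta$ and $|\Psi(y)|\le C\delta^{5/3}$,
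while \eqref{pos} gives $|\bar h_0'(y)|\le C\delta^{1/3}$. So \eqref{loss} is at most $C\delta^{4/3}$.

If $\bar h_j'(y)=0$, put $\ell^2=m_j+\delta$ and $J=[y-\ell,y]\subset[a,y]$. By \eqref{edge} and Taylor's
formula, $\bar h_j\le C\ell^2$ on $J$. By \eqref{osc1} the same holds for $H$. Thus
$\|\Psi\|_{L^2(J)}\le C\delta^{1/2}\ell^3$, and the Sobolev inequality on $J$ gives
\[
|\Psi(y)|+\ell^2|\Psi''(y)|\le C\big(\ell^{-1/2}\|\Psi\|_{L^2(J)}+\ell^{5/2}\|\Psi'''\|_{L^2(J)}\big)
\le C\delta^{1/2}\ell^{5/2}.
\]
Whether $j=0$ or $j=1$, we have $|\bar h_0'(y)|\le|\Psi''(y)|$. So \eqref{loss} is at most
$C\delta^{1/2}\ell^{5/2}$. By \eqref{gap}, $\ell^{5/2}\le C(\Gamma^{-1/2}\delta^{1/2}+\delta^{5/4})$. This
proves \eqref{onesided}.

\step{4: Summation.} Divide $[t_0,T]$ into windows numbered $0,\dots,n$. In window $k$ we have the
left edge $y_k$ and the volume $\mathcal V_k$. The same construction from the right gives an edge
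$y_k^+$ and $\mathcal V_k^+=\bar V_k(y_k^+)$, which obeys the mirror image of \eqref{onesided}. Since
$\bar h_k$ decreases strictly on $[a,y_k]$ and increases strictly on $[y_k^+,b]$, we have
$y_k\le y_k^+$. With $\beta'=C(\Gamma^{-1/2}+\eps_0^{1/3})$, summation gives
\[
\mathcal V_0-\beta'\Delta\le\mathcal V_n\le\mathcal V_n^+\le\mathcal V_0^++\beta'\Delta .
\]
By \eqref{place}, both $\mathcal V_0$ and $\mathcal V_0^+$ are within $C\varrho+C\Delta^{3/2}$ of $V_*(x_*)$.
Together with \eqref{place} and \eqref{gap}, this proves \eqref{leakest} for $y=y_n$. If $F\ne0$, we
take first $\Gamma$ large and then $\eps_0$ small.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\step{(I):} Let $t_n,h_*$ be given by Lemma \ref{limit}. If $h_*=1$, then $E(t)\to0$ and we are done.
Let $h_*$ be a pocket profile, and suppose that $h(t)$ does not converge to it in $C^1$. For every
sufficiently small $\eps>0$ and all large $n$ there is then a first time $T_n>t_n$ with
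$\|h(T_n)-h_*\|_{C^1}=\eps$. By \eqref{slow}, $T_n>t_n+2$. Along a subsequence $h(T_n)\to\tilde h\in X$
in $C^1$, with
\[
\|\tilde h-h_*\|_{C^1}=\eps,\qquad B(\tilde h)\le E_\infty=B(h_*).
\]
Apply Lemma \ref{leak} at each zero $x_i$, with $T=T_n$ and the appropriate $t_0\in[t_n,t_n+1)$. As
$n\to\infty$ we have $\Delta\to0$, $\varrho\to0$ and $\bar h\to\tilde h$. So $\tilde h$ vanishes at points
$\tilde x_i$ with $|\tilde x_i-x_i|\le C\eps$ and $\int_0^{\tilde x_i}\tilde h=V_*(x_i)$. Lemma
\ref{states}(d) gives $\tilde h=h_*$, a contradiction.

Thus $h(t)\to h_\infty:=h_*$ in $C^1$, and $h_\infty$ is sealed by Lemma \ref{sign}. Since
$E(t)\to B(h_\infty)\le\liminf B(h(t))$, the kinetic energy tends to zero and the convergence is
strong in $H^2$.

\step{(II):} Let $h_\infty=1$. For large $t$ we have $E\le\alpha/8$ and hence $h\ge1/2$. From then on
all constants depend only on the physical parameters. Take $\psi=x-V\in H_0^3$ in Lemma \ref{mult}.
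Then $\psi_t=q$ and $G(h,\psi)=\|h_{xx}\|^2$, so
\[
\frac d{dt}M(\psi)+B(h)\le CD,\qquad|M(\psi)|\le CE .
\]
For small $\xi>0$, the functional $E+\xi M(\psi)$ is equivalent to $E$, and its derivative is at most
$-D/2-\xi B(h)\le-cE$. This gives exponential decay.

If $h_\infty$ is sealed, put $d(t)=\|h(t)-h_\infty\|_\infty$. Then $h\le d+C(x-x_1)^2$, so
$\int h^{-1}\ge cd^{-1/2}$, and \eqref{linear} gives $d(t)\ge c_1(1+t)^{-2}$. The bound on $\min h$ was
proved after \eqref{linear}.

\step{(III):} Let $v=h-h_*$ and $\Delta(t)=\int_0^tD$. By \eqref{PF},
\[
\int h_*''v''=\sum_iF_i\,h(t,x_i)-\sum_i\Pi_i\big(V(t,x_i)-V_*(x_i)\big).
\]
Since $E_0\le B(h_*)+C\eps_1$ and all $F_i>0$, the energy inequality gives
\begin{equation}\label{exp}
\Delta(t)+\big(E(t)-B(h(t))\big)+\|v''(t)\|^2+\sum_ih(t,x_i)
\le C\eps_1+C\sum_i|V(t,x_i)-V_*(x_i)| .
\end{equation}
For $t\le2$, \eqref{osc1} bounds the right side by $C\eps_1+C(\eps_1+\Delta(t))^{5/3}$. As $\Delta$ is
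continuous and $\Delta(0)=0$, for small $\eps_1$ we get $\Delta(2)\le C\eps_1$ and
$\|v\|_{C^1}\le C\eps_1^{1/2}$ on $[0,2]$.

Let $\eps'>0$ be small and $\eps_1\ll\eps'^2$. Suppose that there is a first time $T$ with
$\|v(T)\|_{C^1}=\eps'$; then $T>2$. Put
\[
\Theta=\eps'^2+\Delta(T)+\sum_ih(T,x_i).
\]
By \eqref{exp}, $\Theta\le C\eps'$. So Lemma \ref{leak} applies at each $x_i$, with $t_0\in[0,1)$,
$\varrho\le C\eps_1^{1/2}$, and $\beta$ as small as we wish. The point $y$ which it provides satisfies
$|y-x_i|\le C\Theta^{1/2}$. By \eqref{osc1}, $\bar h(x_i)\le C\Theta$ and
$|V(T,x_i)-\bar V(x_i)|\le C\Theta^{5/3}$. For $x$ between $y$ and $x_i$,
\[
\bar h(x)\le\bar h(x_i)+\eps'|x-x_i|+C|x-x_i|^2\le C\Theta .
\]
Together with \eqref{leakest}, these bounds give
$|V(T,x_i)-V_*(x_i)|\le C\eps_1^{1/2}+C\Theta^{3/2}+\beta\Theta$. The left side of \eqref{exp} at time $T$
is at least $c\Theta$. Hence
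\[
\Theta\le C\eps_1^{1/2}+C(\beta+\eps'^{1/2})\Theta .
\]
Choose $\beta$ and then $\eps'$ so small that the last term is absorbed. We obtain
$\eps'^2\le C\eps_1^{1/2}$, which is false for small $\eps_1$.

So $\|v(t)\|_{C^1}<\eps'$ for all $t$. Now \eqref{exp} bounds the kinetic energy and $\|v''\|^2$ by
$C\eps'$, which gives the stability estimate for small $\eps'$. Finally $h_\infty(x_1)\le\eps'<1$, so
$h_\infty$ is sealed by (I).

\step{(IV):} Suppose that $E_0\le E_*$ and that $h_\infty$ is sealed. By Lemma \ref{states}(c),
\[
E_*\le B(h_\infty)\le E_0-\int_0^\infty D\,dt .
\]
So $D=0$ and $h_\infty=h_0>0$, a contradiction. If $\bar E>E_*$, then \eqref{one} with $b$ slightly
larger than $6$ gives a strictly sealed state with $B(h_*)<\bar E$. Part (III) applies to all data
sufficiently close to it. Such data exist: take $u_0=0$, $h_1=0$ and $h_0=(1-s)h_*+s$ with small $s>0$.
This completes the proof of Theorem \ref{main}.\hfill$\square$

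\section{Appendix}

We collect two technical facts about weak solutions, proved by standard approximation arguments. Both
are local in time, so constants may here depend on a positive lower bound for $h$.

Let $\mathcal W$ be the space of $\hat\Phi(x,\zeta)\in H^2((0,1)^2)$ such that $\hat\Phi_\zeta=0$ on $\zeta=1$,
while $\hat\Phi$ and $\nabla\hat\Phi$ vanish on the other three sides. We write
$\Phi(x,y)=\hat\Phi(x,y/h)$ and $\psi=\hat\Phi(\cdot,1)$. Since $\hat\Phi_\zeta\in L_x^\infty L_\zeta^2$, the chain
rule shows that this change of variables preserves $H^2$. With $\omega=\partial_xu_2-\partial_yu_1$,
integration by parts gives, for smooth test functions,
\begin{equation}\label{parts}
\int_{\Oh}u\cdot\phi_t=\int_{\Oh}\omega\,\Phi_t+\int h_th_x\psi_t .
\end{equation}

\begin{lemma}\label{dense}
With its first term rewritten by \eqref{parts}, the identity \eqref{weak} holds for every
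$\hat\Phi\in L^\infty(\mathcal W)\cap H^1(L^2)$ with compact support in $0<t<T$ and
$\psi\in L^\infty(H_0^3)\cap H^1(H^1)$.
\end{lemma}

\begin{proof}
Extend $\Phi$ by $\psi$ above the beam, and by zero for $y<0$ and for $x\notin(0,1)$. The extension
lies in $L^\infty(H^2_{loc})\cap H^1(L^2_{loc})$. For small $s>0$ the function
\[
\Phi\big(t,\tfrac12+(1+s^2)(x-\tfrac12),(1+s)y-s^2\big)
\]
vanishes near $S$. It is independent of $y$ near the beam, because $s\min h>Cs^2$. Mollification in
$(t,x,y)$ makes it a smooth test function. We thus approximate $\Phi$ in $L^2(H^2)\cap H^1(L^2)$ and
$\psi$ in $L^2(H^3)\cap H^1(H^1)$. All terms pass to the limit, since $u\in L^4_{t,x,y}$ by
Ladyzhenskaya's inequality.
\end{proof}

\begin{lemma}\label{energy}
Every weak solution satisfies $dE/dt=-D$ in the sense of distributions.
\end{lemma}

\begin{proof}
For $\hat U_1,\hat U_2\in\mathcal W$ let $a(t;\hat U_1,\hat U_2)=\int_{\Oh}\nabla U_1\cdot\nabla U_2$. For fixed
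$\hat U$ we have $U_t=-yh^{-1}h_tU_y$, and $U_y=0$ on $\partial\Oh$. Hence
\begin{equation}\label{adot}
\frac12\dot a(t;\hat U,\hat U)=\int_{\Oh}\frac{yh_t}hU_y\,\Delta U+\frac12\int h_t\,|\nabla U(x,h)|^2 .
\end{equation}
This holds for smooth $h$, and then for ours by mollification. The right side is at most
$C\|h_t\|\,\|\hat U\|_{\mathcal W}^2$, so the form $a$ is Lipschitz in $t$.

Let $\varphi\in C_c^\infty(0,T)$, and let a subscript $s$ denote convolution in time with an even
mollifier $j_s$. For $\hat U\in L^2(\mathcal W)$ we have Friedrichs' formula
\begin{equation}\label{fried}
\int a\big(t;\hat U,\partial_t(\varphi\hat U_s)_s\big)\,dt\longrightarrow
\frac12\int\big[\varphi'a(t;\hat U,\hat U)-\varphi\,\dot a(t;\hat U,\hat U)\big]dt\qquad(s\to0).
\end{equation}
Indeed, this is clear if $\hat U$ is smooth in time. Since $(j_s*j_s)'$ is odd and $a$ is Lipschitz, the
symmetrized kernel of the quadratic form on the left is $O(1/s)$ and is supported in $|t-t'|\le2s$. So
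these forms are bounded on $L^2(\mathcal W)$ uniformly in $s$, and density gives \eqref{fried}.

Now let $U=\int_0^yu_1\,dy'$ be the stream function, so that $\hat U\in L^2(\mathcal W)$ and
$\Delta U=-\omega$. In Lemma \ref{dense} take $\hat\Phi=(\varphi\hat U_s)_s$. Its trace
$\psi=(\varphi q_s)_s$ is smooth in time with values in $H_0^3$, because $q=\partial_t(x-V)$. As $s\to0$,
the beam, viscous and damping terms of \eqref{weak} tend to
\[
\int\Big[\varphi'\Big(\frac{\rho_s}2\|h_t\|^2+B(h)\Big)-\varphi D\Big]dt .
\]
The convective term tends to $\frac{\rho_f}2\int\varphi\int h_t^3\,dt$. The right side of \eqref{parts} equals
\[
a(t;\hat U,\hat\Phi_t)-\int_{\Oh}\omega\,\frac{yh_t}h\,\Phi_y .
\]
By \eqref{adot} and \eqref{fried}, its time integral tends to
$\frac12\int\big[\varphi'\|u\|^2-\varphi\int h_t^3\big]dt$. The cubic terms cancel, and we are left with
$\int(\varphi'E-\varphi D)\,dt=0$.
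\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} M. Badra and T. Takahashi, \emph{Gevrey regularity for a system coupling the Navier--Stokes
system with a beam: the non-flat case}, arXiv:1910.07301.
\bibitem{BF} F. Bernis and A. Friedman, \emph{Higher order nonlinear degenerate parabolic equations},
J. Differential Equations 83 (1990).
\bibitem{BKLM} M. Bukal, I. Kukavica, L. Li and B. Muha, \emph{Exponential decay of solutions to a
fluid-plate model with small initial data}, arXiv:2607.23756.
\bibitem{BCS} A. Burchard, M. Chugunova and B. K. Stephens, \emph{Convergence to equilibrium for a
thin-film equation on a cylindrical surface}, Comm. Partial Differential Equations 37 (2012).
\bibitem{CGH} J.-J. Casanova, C. Grandmont and M. Hillairet, \emph{On an existence theory for a
fluid-beam problem encompassing possible contacts}, J. \'Ec. polytech. Math. 8 (2021).
\bibitem{CDEG} A. Chambolle, B. Desjardins, M. J. Esteban and C. Grandmont, \emph{Existence of weak
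solutions for the unsteady interaction of a viscous fluid with an elastic plate}, J. Math. Fluid Mech. 7 (2005).
\bibitem{Ch} I. Chueshov, \emph{Dynamics of a nonlinear elastic plate interacting with a linearized
compressible viscous fluid}, Nonlinear Anal. 95 (2014).
\bibitem{CR} I. Chueshov and I. Ryzhkova, \emph{A global attractor for a fluid-plate interaction model},
Commun. Pure Appl. Anal. 12 (2013).
\bibitem{Ger} P. G. Geredeli, \emph{Bounded semigroup wellposedness for a linearized compressible flow
structure PDE interaction with material derivative}, arXiv:2006.08725.
\bibitem{G} C. Grandmont, \emph{Existence of weak solutions for the unsteady interaction of a viscous
fluid with an elastic plate}, SIAM J. Math. Anal. 40 (2008).
\bibitem{GH} C. Grandmont and M. Hillairet, \emph{Existence of global strong solutions to a beam-fluid
interaction system}, Arch. Ration. Mech. Anal. 220 (2016).
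\bibitem{Ham} P. S. Hammond, \emph{Nonlinear adjustment of a thin annular film of viscous fluid
surrounding a thread of another within a circular cylindrical pipe}, J. Fluid Mech. 137 (1983).
\bibitem{Leq} J. Lequeurre, \emph{Existence of strong solutions to a fluid-structure system},
SIAM J. Math. Anal. 43 (2011).
\bibitem{Liu} Y. Liu, \emph{Global strong solutions without contact for a viscous fluid interacting with
a purely elastic beam}, arXiv:2610.22090.
\bibitem{Ray} J.-P. Raymond, \emph{Feedback stabilization of a fluid-structure model},
SIAM J. Control Optim. 48 (2010).
\bibitem{SS} S. Schwarzacher and P. Su, \emph{Existence of strong solutions for a perfect elastic beam
interacting with Navier--Stokes equations}, arXiv:2308.04253.
\bibitem{TW} K. Tawri and N. Ward, \emph{Finite-time contact in fluid-elastic structure interaction:
Navier-slip coupling condition}, arXiv:2604.06362.
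\end{thebibliography}
\end{document}
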